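\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\MTT}{\textsf{MTT}}
\newcommand{\Mode}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\den}[1]{\lfloor #1\rfloor}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\qt}[1]{\ulcorner #1\urcorner}
\newcommand{\Mod}[2]{\langle #1\mid #2\rangle}
\newcommand{\env}{\rightsquigarrow}
\newcommand{\reflect}{{\uparrow}}
\newcommand{\reify}{{\downarrow}}
\newcommand{\key}{\mathsf{k}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\var}{\mathsf{v}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\true}{\mathsf{tt}}
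\newcommand{\false}{\mathsf{ff}}
\newcommand{\If}{\mathsf{if}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\letmod}{\mathsf{let}}
\newcommand{\Uni}{\mathsf{U}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Ne}{\mathrm{Ne}}
\newcommand{\Nf}{\mathrm{Nf}}
\newcommand{\NfTy}{\mathrm{NfTy}}
\DeclareMathOperator{\wk}{\mathsf{wk}}
\DeclareMathOperator{\pair}{\mathsf{pair}}
\DeclareMathOperator{\fst}{\mathsf{fst}}
\DeclareMathOperator{\snd}{\mathsf{snd}}
\DeclareMathOperator{\refl}{\mathsf{refl}}
\DeclareMathOperator{\mkmod}{\mathsf{mod}}
\DeclareMathOperator{\El}{\mathsf{El}}
\DeclareMathOperator{\dec}{\mathsf{dec}}
\DeclareMathOperator{\enc}{\mathsf{enc}}
\DeclareMathOperator{\up}{\mathsf{up}}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\nf}{nf}

\begin{document}

\title{A Direct Proof of Normalization for Multimodal Type Theory}
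\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gratzer's theorem that the types and terms of the multimodal
dependent type theory \MTT{} have unique normal forms over an arbitrary mode theory, so that
conversion and type checking are decidable whenever the mode theory is. The proof rests on
one definition: an environment assigns a value to every variable that could become
accessible after any further lock. Locks then act on environments by reindexing, the
equations of \MTT{} hold strictly, and the usual proof-relevant logical relation can be
built by induction on the syntax. The induction principle is the only result we import.
\end{abstract}

\maketitle

\section{Introduction}

A modal type theory restricts the use of variables. Whether a variable is accessible depends
on the modalities crossed since it was bound, and a variable that is inaccessible at one
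point of a term may become accessible further in. A proof of normalization by evaluation
must therefore decide what an environment is under such a discipline. We show that an
elementary answer to this question is enough to carry the standard proof for Martin-L\"of
type theory over to a very general modal type theory.

\subsection{Multimodal type theory}

The type theory \MTT{} of Gratzer, Kavvos, Nuyts and Birkedal~\cite{GKNB21} takes as a
parameter a strict 2-category $\Mode$, its \emph{mode theory}. Each 1-cell $\mu$ contributes
a modal type and an operation $\Gamma\mapsto\Gamma.\mu$ on contexts, called a \emph{lock}.
Each 2-cell contributes a substitution between locked contexts, called a \emph{key}.

Gratzer~\cite{Gra22,Gra26} proved that, for every $\Mode$, the types and terms of \MTT{} up
to definitional equality are in bijection with $\beta$-normal, $\eta$-long forms. He deduced
that type constructors are injective and that type checking is decidable if $\Mode$ is.
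These are the results we reprove.

\subsection{Normalization-by-gluing}

In Coquand's proof for Martin-L\"of type theory~\cite{Coq19}, a context is interpreted by a
presheaf of environments on the category of renamings. A type is interpreted by a presheaf
of values, with a map $\reflect$ from neutral forms and a map $\reify$ to normal forms. To
normalize a term, one evaluates it in the environment $x\mapsto\reflect x$ and applies
$\reify$.

Locks obstruct this plan. A modality acts on presheaves by precomposition, so the natural
interpretation of its lock is a left Kan extension. This is a quotient, and it is functorial
only up to isomorphism, whereas \MTT{} requires $\Gamma.\mu.\nu=\Gamma.\mu\nu$.

Gratzer's proof takes an indirect route. It introduces a weak notion of model, the \MTT{}
cosmos, and derives a substitute for initiality with the help of a coherence theorem. It
glues a 2-functor of presheaf topoi and interprets extensional \MTT{} in the result. It
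equips that language with the open and closed modalities and the realignment axiom of
synthetic Tait computability~\cite{SH21}, and only then constructs the logical relation.
Working internally in this way is described there as a practical
necessity~\cite[Section~1.4]{Gra26}.

\subsection{Environments for locked contexts}

Suppose that a variable is declared with modality $\mu$ and followed by a lock $\xi$. It can
be used at once given a 2-cell $\mu\Rightarrow\xi$, and it can be used after a further lock
$\nu$ given a 2-cell $\mu\Rightarrow\xi\nu$. Our environments store values for all these uses
in advance. Thus an environment $\rho$ for $\Delta$, with values in the context $\Phi$, is a
substitution together with a family of functions from variables to values,
\[
  \rho_\nu:\Var(\Delta.\nu)\to\Val(\Phi.\nu),
\]
natural in $\nu$. To lock it we put $(\rho.\mu)_\nu=\rho_{\mu\nu}$. No quotient is involved,
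and $\rho.\mu.\nu=\rho.\mu\nu$ is associativity in $\Mode$. The same definition, with
variables in place of values, supplies the renamings.

Letting a semantic context carry all its future locks is the idea behind Shulman's
co-dextrification~\cite{Shu23}, which was devised to interpret \MTT{} when left adjoints are
missing. Our observation is that it also pays to use it here, where they exist.

\subsection{Contributions}

We prove normalization (Theorem~\ref{thm:nf}) and uniqueness of normal forms
(Theorem~\ref{thm:tight}) for the same theory and the same normal forms as~\cite{Gra26}. The
mode theory is arbitrary, and the connectives are modal dependent products, dependent sums,
booleans, intensional identity types, modal types and a weak Tarski universe. The proof needs
no cosmoi, coherence theorem, Kan extension, glued topos, internal language or realignment.
The clauses for the individual connectives are those of Coquand and Gratzer, written
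externally. What is new is the treatment of renamings, contexts and substitutions that allows
them to be used directly.

Section~\ref{sec:mtt} recalls \MTT{} and defines renamings and normal forms.
Section~\ref{sec:env} introduces environments, and Section~\ref{sec:model} builds the model.
Section~\ref{sec:nf} derives normalization and its corollaries, and Section~\ref{sec:crisp}
adds crisp identity induction.

\section{A primer on \MTT{}}
\label{sec:mtt}

Fix a strict 2-category $\Mode$. We write $\mu\nu$ for the composite of $\mu:n\to m$ and
$\nu:o\to n$, $\beta\circ\alpha$ for vertical composition of 2-cells, and $\xi\alpha$ and
$\alpha\xi$ for whiskering. Modes are left implicit, and a quantifier over modalities ranges
over all those of the appropriate codomain.

\MTT{} is a generalized algebraic theory with sorts of contexts, substitutions, types and
terms at each mode. By \emph{syntax} we mean its initial model, so equality of syntax is
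definitional equality. We assume Grothendieck universes $\cU_0\in\cU_1$, with $\Mode$ and the
syntax in $\cU_0$. We use neither excluded middle nor choice.

\subsection{Contexts and substitutions}

The structural rules fall into four groups.
\begin{itemize}
\item[(S1)] The contexts and substitutions of each mode form a category with a terminal
  object $\diamond$. Substitutions act functorially on types and terms, written $A[\delta]$
  and $M[\delta]$.
\item[(S2)] Each $\mu:n\to m$ gives a functor $(-).\mu$ from contexts of mode $m$ to contexts
  of mode $n$. On contexts and on substitutions, $X.1=X$ and $X.\mu.\nu=X.\mu\nu$.
\item[(S3)] Each $\alpha:\mu\Rightarrow\nu$ gives substitutions
  $\key^\alpha_\Gamma:\Gamma.\nu\to\Gamma.\mu$, and
  \[
    \key^\alpha\circ\delta.\nu=\delta.\mu\circ\key^\alpha,\quad
    \key^1=\id,\quad
    \key^{\beta\circ\alpha}=\key^\alpha\circ\key^\beta,\quad
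    \key^{\xi\alpha}_\Gamma=\key^\alpha_{\Gamma.\xi},\quad
    \key^{\alpha\xi}_\Gamma=\key^\alpha_\Gamma.\xi.
  \]
\item[(S4)] A type $A$ in $\Gamma.\mu$ gives a context $\Gamma.(\mu\mid A)$, a substitution
  $\p:\Gamma.(\mu\mid A)\to\Gamma$ and a term $\q:A[\p.\mu]$ in $\Gamma.(\mu\mid A).\mu$.
  Given $\delta:\Delta\to\Gamma$ and $M:A[\delta.\mu]$ in $\Delta.\mu$, there is
  $(\delta,M):\Delta\to\Gamma.(\mu\mid A)$, and
  \[
    \p\circ(\delta,M)=\delta,\qquad \q[(\delta,M).\mu]=M,\qquad
    (\p\circ\sigma,\q[\sigma.\mu])=\sigma.
  \]
\end{itemize}
Locks bind more tightly than $\circ$. We write $\Gamma.A$ for $\Gamma.(1\mid A)$ and
$\delta^+$ for the lift $(\delta\circ\p,\q)$.

\subsection{Connectives}
\label{sec:connectives}

In the following list, types and terms are in $\Gamma$ unless another context is named.

\emph{Dependent products.} For $A$ in $\Gamma.\mu$ and $B$ in $\Gamma.(\mu\mid A)$ there is a
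type $\Pi_\mu(A,B)$. It has a term $\lambda M$ for each $M:B$ in $\Gamma.(\mu\mid A)$. Given
$F:\Pi_\mu(A,B)$, and $N:A$ in $\Gamma.\mu$, there is $F\cdot N:B[\id,N]$. The equations are
$(\lambda M)\cdot N=M[\id,N]$ and $F=\lambda(F[\p]\cdot\q)$.

\emph{Modal types.} For $A$ in $\Gamma.\mu$ there is a type $\Mod{\mu}{A}$, with a term
$\mkmod_\mu N$ for each $N:A$ in $\Gamma.\mu$. For the eliminator, take a modality $\nu$ and
\[
  N:\Mod{\mu}{A}\text{ in }\Gamma.\nu,\qquad
  C\text{ in }\Gamma.(\nu\mid\Mod{\mu}{A}),\qquad
  M:C[\p,\mkmod_\mu\q]\text{ in }\Gamma.(\nu\mu\mid A).
\]
Then $\letmod_{\nu,\mu}(C;M;N):C[\id,N]$, and
$\letmod_{\nu,\mu}(C;M;\mkmod_\mu N')=M[\id,N']$.

\emph{Dependent sums.} For $B$ in $\Gamma.A$ there is a type $\Sigma(A,B)$, with $\pair$,
$\fst$, $\snd$ and the usual $\beta$ and $\eta$ laws.

\emph{Booleans.} There are $\true,\false:\Bool$. For $C$ in $\Gamma.\Bool$,
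$M_t:C[\id,\true]$, $M_f:C[\id,\false]$ and $N:\Bool$ there is $\If(C;M_t,M_f;N):C[\id,N]$.
It equals $M_t$ when $N$ is $\true$ and $M_f$ when $N$ is $\false$.

\emph{Identity types.} There are types $\Id(A,N_0,N_1)$ and terms $\refl N:\Id(A,N,N)$. Take
$C$ in $\Gamma.A.A[\p].\Id(A[\p\circ\p],\q[\p],\q)$, a term $M:C[\id,\q,\refl\q]$ in
$\Gamma.A$, and $P:\Id(A,N_0,N_1)$. Then $\J(C;M;P):C[\id,N_0,N_1,P]$, and
$\J(C;M;\refl N)=M[\id,N]$.

\emph{The universe.} There is a type $\Uni$, and a type $\El M$ for each $M:\Uni$. Each of the
five type formers $K$ above has a code $\widehat K(\vec M):\Uni$. Its arguments are those of
$K$, except that each type argument is replaced by a term of $\Uni$, whose decoding takes its
place in the later premises. Write $K(\El\vec M)$ for the type obtained by decoding these
arguments. There are mutually inverse term formers: $\dec$ takes terms of
$\El\widehat K(\vec M)$ to terms of $K(\El\vec M)$, and $\enc$ takes them back.

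Every operation in this list commutes with substitution. A substitution $\delta$ becomes
$\delta.\mu$ on passing under a lock and $\delta^+$ on passing under a binder.

We can now state the one result that we take from the literature.

\begin{thm}[Induction on syntax~\cite{Car86,KKA19}]
\label{thm:induction}
Suppose given a \emph{displayed model}. That is, every context, substitution, type and term
has a set of interpretations, depending on interpretations of the indices of its sort; every
operation has a function from interpretations of its arguments to interpretations of its
result; and these functions satisfy the equations of the theory. Then there is a choice of
interpretations $X\mapsto\sem X$ that commutes with all operations.
\end{thm}

This restates initiality, and holds for any generalized algebraic theory: pieces of syntax
paired with interpretations form a model, and the initial morphism into it is a section of
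the first projection. Taking singletons at all sorts other than contexts gives
\emph{recursion on contexts}. It has cases $\diamond$, $\Gamma.\mu$ and $\Gamma.(\mu\mid A)$,
and the only equations to be respected are $\Gamma.1=\Gamma$ and
$\Gamma.\mu.\nu=\Gamma.\mu\nu$.

\subsection{Variables and renamings}

Informally, a variable is a declaration $(\mu\mid A)$ together with a 2-cell from $\mu$ to
the composite of the locks on its right. By recursion on $\Gamma$ we define, for all $\xi$ at
once, a set $V_\Gamma(\xi)$ and a term $\den x$ in $\Gamma.\xi$ for each $x\in V_\Gamma(\xi)$.
We also define a functorial action $\alpha\cdot(-):V_\Gamma(\xi)\to V_\Gamma(\xi')$ of 2-cells
$\alpha:\xi\Rightarrow\xi'$, such that $\den{\alpha\cdot x}=\den x[\key^\alpha]$.
\begin{itemize}
\item $V_\diamond(\xi)$ is empty.
\item $V_{\Gamma.\mu}(\xi)=V_\Gamma(\mu\xi)$, and $\alpha$ acts as $\mu\alpha$.
\item $V_{\Gamma.(\mu\mid A)}(\xi)=\{\wk x\mid x\in V_\Gamma(\xi)\}\sqcup
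  \{\var^\beta\mid\beta:\mu\Rightarrow\xi\}$, with
  \[
    \den{\wk x}=\den x[\p.\xi],\quad \den{\var^\beta}=\q[\key^\beta],\quad
    \alpha\cdot\wk x=\wk(\alpha\cdot x),\quad \alpha\cdot\var^\beta=\var^{\alpha\circ\beta}.
  \]
\end{itemize}
The equation for $\den{\alpha\cdot x}$ follows from (S3), and the second clause respects the
two context equations. Put $\Var(\Gamma)=V_\Gamma(1)$, so that
$\Var(\Gamma.\xi)=V_\Gamma(\xi)$. We write $\var$ for $\var^{1_\mu}$, so $\den\var=\q$.

\begin{defi}
\label{def:ren}
A \emph{renaming} $r:\Phi\to\Psi$ is a substitution $\den r:\Phi\to\Psi$ together with
functions $r_\xi:\Var(\Psi.\xi)\to\Var(\Phi.\xi)$, for all $\xi$, such that
\[
  \den{r_\xi x}=\den x[\den r.\xi]\qquad\text{and}\qquad
  r_{\xi'}(\alpha\cdot x)=\alpha\cdot r_\xi x\quad\text{for }\alpha:\xi\Rightarrow\xi'.
\]
\end{defi}

Renamings compose componentwise and so form a category at each mode. Over the substitutions
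of the same names we define locks, keys, weakenings and lifts:
\begin{gather*}
  (r.\mu)_\xi=r_{\mu\xi},\qquad (\key^\alpha)_\xi\,x=(\alpha\xi)\cdot x,\qquad
  \p_\xi\,x=\wk x,\\
  (r^+)_\xi(\wk x)=\wk(r_\xi x),\qquad (r^+)_\xi\,\var^\beta=\var^\beta.
\end{gather*}

\begin{lem}
\label{lem:ren}
These are renamings, and they satisfy the equations of \textup{(S2)} and \textup{(S3)}.
Lifting preserves identities and composites, and $\p\circ r^+=r\circ\p$.
\end{lem}
\begin{proof}
For $\key^\alpha$, the first condition of Definition~\ref{def:ren} follows from
$\key^{\alpha\xi}=\key^\alpha.\xi$, and the second is the interchange law of $\Mode$. For
$r^+$, with $\delta=\den r$, the first condition follows from $\p\circ\delta^+=\delta\circ\p$
and $\q[\key^\beta\circ\delta^+.\xi]=\q[\delta^+.\mu\circ\key^\beta]=\q[\key^\beta]$. The
other conditions are immediate. The equations hold on substitutions because they hold in
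\MTT{}. On variables, naturality of keys is the second condition of
Definition~\ref{def:ren} at $\alpha\xi$. The remaining equations follow from the displayed
formulas and functoriality of the action.
\end{proof}

We write $A[r]$ and $M[r]$ for substitution along $\den r$.

\subsection{Normal and neutral forms}

Normal types $\tau\in\NfTy(\Gamma)$, neutrals $e\in\Ne(\Gamma,A)$ and normal forms
$u\in\Nf(\Gamma,A)$ are generated, together with the syntax $\den-$ that they denote, as
follows.
\begin{align*}
  \tau&::=\Pi_\mu(\tau,\tau)\mid\Mod{\mu}{\tau}\mid\Sigma(\tau,\tau)\mid\Bool\mid
    \Id(\tau,u,u)\mid\Uni\mid\El u\\
  e&::=x\mid e\cdot u\mid\letmod_{\nu,\mu}(\tau;u;e)\mid\fst e\mid\snd e\mid
    \If(\tau;u,u;e)\mid\J(\tau;u;e)\mid\dec e\\
  u&::=\lambda u\mid\mkmod_\mu u\mid\pair(u,u)\mid\true\mid\false\mid\refl u\mid
    \widehat K(\vec u)\mid\enc u\mid\up e\mid\up_{e'}e
\end{align*}
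A variable $x\in\Var(\Gamma)$ is a neutral denoting $\den x$. The normal form $\up e$ is
available at types $\Mod{\mu}{A}$, $\Bool$, $\Id(A,N_0,N_1)$ and $\Uni$. The normal form
$\up_{e'}e$ is available at $\El\den{e'}$, for $e'\in\Ne(\Gamma,\Uni)$. Both denote $\den e$.

Every other production denotes the operation of the same name and has the same typing rule,
with the displayed arguments entering through their denotations. For example, if
\[
  e\in\Ne(\Gamma.\nu,\Mod{\mu}{A}),\quad
  \tau\in\NfTy(\Gamma.(\nu\mid\Mod{\mu}{A})),\quad
  u\in\Nf(\Gamma.(\nu\mu\mid A),\den\tau[\p,\mkmod_\mu\q]),
\]
then $\letmod_{\nu,\mu}(\tau;u;e)\in\Ne(\Gamma,\den\tau[\id,\den e])$. Arguments that the
notation suppresses, such as $A$ here, remain ordinary syntax, and we call them
\emph{parameters}. A normal form is a derivation by these rules, parameters included. These
are the normal forms of~\cite[Section~2.4]{Gra26}, with the cases omitted there filled in.

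A renaming $r$ acts on all three classes by structural recursion. It sends a variable $x$ to
$r_1x$, acts on parameters by substitution, and becomes $r.\mu$ under a lock and $r^+$ under
a binder. Since the operations commute with substitution, the result is well typed and
$\den{u[r]}=\den u[r]$, and likewise for $e$ and $\tau$. The action is functorial by
Lemma~\ref{lem:ren}.

\section{Semantic types and environments}
\label{sec:env}

From now on, presheaves are taken on categories of renamings. The first definition is
Coquand's~\cite{Coq19}, unfolded.

\begin{defi}
A \emph{semantic type} $\cA$ at a context $\Psi$ consists of the following.
\begin{enumerate}
\item A normal type $\code\cA\in\NfTy(\Psi)$, whose denotation we write $\den\cA$.
\item A presheaf on the slice over $\Psi$, with a set $\cA_r\in\cU_1$ for each renaming
  $r:\Phi\to\Psi$.
\item Maps $\reflect:\Ne(\Phi,\den\cA[r])\to\cA_r$ and $\reify:\cA_r\to\Nf(\Phi,\den\cA[r])$,
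  natural in $r$, such that $\den{\reify\reflect e}=\den e$.
\end{enumerate}
It is \emph{small} if every $\cA_r$ lies in $\cU_0$.
\end{defi}

Semantic types form a presheaf, with $\code(\cA[r])=(\code\cA)[r]$ and
$\cA[r]_s=\cA_{r\circ s}$. We write $a\in\cA$ for $a\in\cA_\id$. Such an \emph{element}
denotes the term $\den a=\den{\reify a}$ and restricts to elements $a[r]\in\cA[r]$. A
\emph{value} at $\Psi$ is a pair $(\cA,a)$ with $a\in\cA$, and values form a presheaf $\Val$.
We pass silently between the elements of $\cA$ and the values with first component $\cA$.

\begin{defi}
\label{def:env}
Let $\Phi$ and $\Delta$ be contexts of the same mode. An \emph{environment}
$\rho:\Phi\env\Delta$ is a substitution $\den\rho:\Phi\to\Delta$ together with functions
$\rho_\xi:\Var(\Delta.\xi)\to\Val(\Phi.\xi)$, for all $\xi$, such that
\[
  \den{\rho_\xi x}=\den x[\den\rho.\xi]\qquad\text{and}\qquad
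  \rho_{\xi'}(\alpha\cdot x)=(\rho_\xi x)[\key^\alpha_\Phi]
  \quad\text{for }\alpha:\xi\Rightarrow\xi'.
\]
\end{defi}

We say that $\rho$ is an environment \emph{for} $\Delta$ \emph{at} $\Phi$, and write $A[\rho]$
and $M[\rho]$ for substitution along $\den\rho$. Environments can be locked, and composed on
either side with renamings $r:\Phi'\to\Phi$ and $s:\Delta\to\Delta'$. The underlying
substitutions are the evident ones, and
\[
  (\rho.\mu)_\xi=\rho_{\mu\xi},\qquad
  (\rho\circ r)_\xi\,x=(\rho_\xi x)[r.\xi],\qquad
  (s\circ\rho)_\xi\,x=\rho_\xi(s_\xi x).
\]
The next lemma says that we may calculate with environments as we do with substitutions.

\begin{lem}
\label{lem:env}
These are environments. Composition is unital and associative, locks distribute over it, and
\[
  \rho.1=\rho,\qquad \rho.\mu.\nu=\rho.\mu\nu,\qquad
  \key^\alpha\circ\rho.\nu=\rho.\mu\circ\key^\alpha\quad\text{for }\alpha:\mu\Rightarrow\nu.
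\]
\end{lem}
\begin{proof}
The first condition of Definition~\ref{def:env} follows from functoriality of substitution.
The second holds for $\rho.\mu$ because $\key^{\mu\alpha}_\Phi=\key^\alpha_{\Phi.\mu}$, for
$\rho\circ r$ because $\key^\alpha\circ r.\xi'=r.\xi\circ\key^\alpha$, and for $s\circ\rho$
because $s$ commutes with the action. For the last equation we have
\[
  (\key^\alpha\circ\rho.\nu)_\xi\,x=\rho_{\nu\xi}((\alpha\xi)\cdot x)
  =(\rho_{\mu\xi}x)[\key^\alpha.\xi]=(\rho.\mu\circ\key^\alpha)_\xi\,x.
\]
The other equations follow directly from the defining formulas and Lemma~\ref{lem:ren}.
\end{proof}

An environment $\rho$ for $\Delta.\xi$ admits three \emph{structural operations}. For a
renaming $r$, a modality $\kappa$ and a 2-cell $\beta:\xi_0\Rightarrow\xi$, they produce
\[
  \rho\circ r\ \text{ for }\Delta.\xi,\qquad
  \rho.\kappa\ \text{ for }\Delta.\xi\kappa,\qquad
  \key^\beta_\Delta\circ\rho\ \text{ for }\Delta.\xi_0.
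\]
By Lemmas~\ref{lem:ren} and~\ref{lem:env}, for any renaming $s:\Delta\to\Delta'$ the family
of maps $\rho\mapsto s.\xi\circ\rho$ commutes with the structural operations.

\section{The normalization model}
\label{sec:model}

We now construct a displayed model. When interpreting an operation, we write $\sem X$ for the
interpretation supplied with an argument $X$.

\begin{defi}
\label{def:model}
Interpretations of the four sorts are as follows.
\begin{enumerate}
\item A context $\Delta$ is interpreted by sets $\sem\Delta_\xi$ of environments for
  $\Delta.\xi$, one for each $\xi$, that are jointly closed under the structural operations.
  We call their members \emph{valid}.
\item A substitution $\delta:\Gamma\to\Delta$ is interpreted by functions
  $\sem\delta_\xi:\sem\Gamma_\xi\to\sem\Delta_\xi$ that commute with the structural
  operations and satisfy $\den{\sem\delta_\xi\rho}=\delta.\xi\circ\den\rho$.
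\item A type $A$ in $\Delta$ is interpreted by a semantic type $\sem A\rho$ at $\Phi$ for
  each $\rho:\Phi\env\Delta$ in $\sem\Delta_1$, such that $\den{\sem A\rho}=A[\rho]$ and
  $\sem A(\rho\circ r)=(\sem A\rho)[r]$.
\item A term $M:A$ is interpreted by elements $\sem M\rho\in\sem A\rho$ such that
  $\den{\sem M\rho}=M[\rho]$ and $\sem M(\rho\circ r)=(\sem M\rho)[r]$.
\end{enumerate}
\end{defi}

We refer to the two equations in (3) and (4) as \emph{denotation} and \emph{naturality}, and
abbreviate $\sem\delta_1$ to $\sem\delta$.

\subsection{Contexts and substitutions}

\begin{lem}
\label{lem:locks}
The model supports \textup{(S1)}, \textup{(S2)} and \textup{(S3)}.
\end{lem}
\begin{proof}
Identities and composites are interpreted by identities and composites of functions, and
$\sem{X[\delta]}\rho=\sem X(\sem\delta\rho)$ for a type or term $X$. Every environment for
$\diamond.\xi$ is declared valid. Such an environment has no variables to assign, so it is
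just a substitution. Hence the substitution $\Gamma\to\diamond$ has exactly one
interpretation. This gives (S1). For locks and keys, put
\[
  \sem{\Delta.\mu}_\xi=\sem\Delta_{\mu\xi},\qquad
  \sem{\delta.\mu}_\xi=\sem\delta_{\mu\xi},\qquad
  \sem{\key^\alpha}_\xi\,\rho=\key^\alpha.\xi\circ\rho=\key^{\alpha\xi}\circ\rho.
\]
The last map is itself a structural operation, so it preserves validity. It commutes with the
structural operations because $\key^\alpha$ is a renaming. The equations of (S2) follow from
the unit and associativity laws of $\Mode$. Naturality of keys reads
$\key^{\alpha\xi}\circ\sem\delta_{\nu\xi}\rho=\sem\delta_{\mu\xi}(\key^{\alpha\xi}\circ\rho)$,
which is part of Definition~\ref{def:model}(2). The other equations of (S3) hold because they
hold for renamings.
\end{proof}

\begin{lem}
\label{lem:ext}
The model supports \textup{(S4)}.
\end{lem}
\begin{proof}
Let $\Delta'=\Delta.(\mu\mid A)$. Given an environment $\rho$ for some $\Gamma.\xi$, a
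modality $\nu$ and a 2-cell $\alpha:\mu\Rightarrow\xi\nu$, we obtain an environment for
$\Gamma.\mu$ by two structural operations:
\[
  \rho^{\nu,\alpha}=\key^\alpha\circ\rho.\nu.
\]
Lemma~\ref{lem:env} and the laws for keys give
\begin{gather}
  (\rho\circ r)^{\nu,\alpha}=\rho^{\nu,\alpha}\circ r.\nu,\qquad
  (\rho.\kappa)^{\nu,\alpha}=\rho^{\kappa\nu,\alpha},\qquad
  (\key^\beta\circ\rho)^{\nu,\alpha}=\rho^{\nu,\beta\nu\circ\alpha},
  \label{eq:access}\\
  \rho^{\nu',\xi\gamma\circ\alpha}
  =\key^\alpha\circ\key^\gamma_{\Gamma.\xi}\circ\rho.\nu'
  =\rho^{\nu,\alpha}\circ\key^\gamma\qquad\text{for }\gamma:\nu\Rightarrow\nu'.
  \label{eq:slide}
\end{gather}
When $\Gamma=\Delta'$, we also have $(\rho^{\nu,\alpha})_1\var=\rho_\nu\var^\alpha$.

\emph{The context.} Declare an environment $\rho$ for $\Delta'.\xi$ valid if
\begin{itemize}
\item[(a)] $\p.\xi\circ\rho\in\sem\Delta_\xi$, and
\item[(b)] every $\theta$ of the form $\rho^{\nu,\alpha}$ satisfies
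  $\theta_1\var\in\sem A(\p.\mu\circ\theta)$.
\end{itemize}
Condition (b) makes sense because $\p.\mu\circ\theta=(\p.\xi\circ\rho)^{\nu,\alpha}$ is valid
by (a). The structural operations preserve (a) because $\p$ is a renaming. They preserve (b)
by~\eqref{eq:access}: the first restricts each $\theta$, and $\sem A$ is natural, while the
other two introduce no new $\theta$.

\emph{Projections.} Put $\sem\p_\xi\rho=\p.\xi\circ\rho$ and $\sem\q\rho=\rho_1\var$. The
first is valid by (a). The second lies in $\sem{A[\p.\mu]}\rho$ by (b), with $\nu$ and
$\alpha$ identities. Its denotation and naturality are immediate from
Section~\ref{sec:env}.

\emph{Extension of substitutions.} Let $\delta:\Gamma\to\Delta$, $M:A[\delta.\mu]$ and
$\rho\in\sem\Gamma_\xi$. Define $\chi=\sem{(\delta,M)}_\xi\rho$ by
\[
  \den\chi=(\delta,M).\xi\circ\den\rho,\qquad
  \chi_\nu(\wk x)=(\sem\delta_\xi\rho)_\nu\,x,\qquad
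  \chi_\nu\var^\alpha=\sem M\rho^{\nu,\alpha}.
\]
At $\wk x$, the conditions of Definition~\ref{def:env} are inherited from
$\sem\delta_\xi\rho$. At $\var^\alpha$, the first holds because
\[
  \q[\key^\alpha\circ\den\chi.\nu]=\q[(\delta,M).\mu\circ\key^\alpha\circ\den\rho.\nu]
  =M[\rho^{\nu,\alpha}],
\]
and the second follows from~\eqref{eq:slide} and naturality of $\sem M$. We have
$\p.\xi\circ\chi=\sem\delta_\xi\rho$, which gives (a). For (b), the value $\chi_\nu\var^\alpha$
lies in
\[
  \sem A(\sem\delta_\mu\rho^{\nu,\alpha})=\sem A((\sem\delta_\xi\rho)^{\nu,\alpha})
  =\sem A(\p.\mu\circ\chi^{\nu,\alpha}).
\]
Finally, $\rho\mapsto\chi$ commutes with the structural operations. At $\wk x$ this is
inherited from $\sem\delta$. At $\var^\alpha$ it follows by applying $\sem M$ to the three
equations~\eqref{eq:access}.

\emph{Equations.} We have just seen $\p\circ(\delta,M)=\delta$. Taking $\xi=\mu$ gives
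$\chi_1\var=\sem M\rho$, which is $\q[(\delta,M).\mu]=M$. The two sides of
$(\p\circ\sigma,\q[\sigma.\mu])=\sigma$ agree by definition on underlying substitutions and at
$\wk x$. At $\var^\alpha$ the left side gives
\[
  \sem\q(\sem\sigma_\mu\rho^{\nu,\alpha})=((\sem\sigma_\xi\rho)^{\nu,\alpha})_1\var
  =(\sem\sigma_\xi\rho)_\nu\var^\alpha.\qedhere
\]
\end{proof}

\subsection{Prerequisites for the connectives}
\label{sec:prereq}

The next lemma lets us treat valid environments as tuples, just as in a proof without
modalities. After it, 2-cells play no further part in the construction of the model.

\begin{lem}
\label{lem:pair}
For $\rho\in\sem\Delta_1$ and $a\in\sem A(\rho.\mu)$ there is a unique valid environment
$(\rho,a)$ for $\Delta.(\mu\mid A)$ with $\p\circ(\rho,a)=\rho$ and
$\sem\q((\rho,a).\mu)=a$. It denotes $(\den\rho,\den a)$, and
\[
  (\rho,a)\circ r=(\rho\circ r,a[r.\mu]),\qquad
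  \sem{(\delta,M)}\rho=(\sem\delta\rho,\sem M(\rho.\mu)).
\]
\end{lem}
\begin{proof}
The two requirements force the underlying substitution, by (S4). They force
$(\rho,a)_\nu(\wk x)=\rho_\nu x$. Since $\var^\alpha=\alpha\cdot\var$, they also force
$(\rho,a)_\nu\var^\alpha=a[\key^\alpha]$. These formulas define an environment, by naturality
and functoriality of keys. It is valid because $a[\key^\alpha]$ lies in
$\sem A(\rho.\mu\circ\key^\alpha)=\sem A(\rho^{\nu,\alpha})$. The displayed equations follow
from uniqueness.
\end{proof}

To go under a binder we extend a valid $\rho:\Phi\env\Delta$ by a fresh variable:
\[
  \rho^+=(\rho\circ\p,\reflect\var):\Phi.(\mu\mid A[\rho.\mu])\env\Delta.(\mu\mid A).
\]
Here $\reflect$ belongs to $\sem A((\rho\circ\p).\mu)$. Since $\den{\reflect\var}=\q$, we have
$\den{\rho^+}=\den\rho^+$. Since $\p\circ r^+=r\circ\p$ and $\var[r^+.\mu]=\var$, we have
$\rho^+\circ r^+=(\rho\circ r)^+$. We also write
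\[
  \qt A\rho=\code(\sem A\rho),\qquad \qt M\rho=\reify\sem M\rho.
\]
These are a normal type and a normal form, denoting $A[\rho]$ and $M[\rho]$. Three
observations apply to every connective.

\emph{Presenting a type.} To interpret a type $T$, it suffices to give for each valid
$\rho:\Phi\env\Delta$ a code denoting $T[\rho]$, a set $E(\rho)\in\cU_1$, and maps
$\reflect:\Ne(\Phi,T[\rho])\to E(\rho)$ and $\reify:E(\rho)\to\Nf(\Phi,T[\rho])$ with
$\den{\reify\reflect e}=\den e$. There must be functorial restriction maps
$E(\rho)\to E(\rho\circ r)$ for which these data are natural. We then set
$(\sem T\rho)_r=E(\rho\circ r)$.

\emph{Naturality.} For a type or term $X$ under a lock or a binder, respectively,
\[
  (\qt X(\rho.\mu))[r.\mu]=\qt X((\rho\circ r).\mu),\qquad
  (\qt X\rho^+)[r^+]=\qt X(\rho\circ r)^+.
\]
The left sides are exactly how $r$ acts on such an argument of a normal form. The same holds
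for parameters, which will always be $X[\rho]$, $X[\rho.\mu]$ or $X[\rho^+]$. Hence a normal
or neutral form assembled from these pieces is natural in $\rho$. So is any composite of such
forms with the maps $\sem X$, $\reflect$, $\reify$, tupling, projections, and case analysis on
a disjoint union of presheaves. This covers the clauses below, except for those at dependent
products and the universe, where we check naturality separately.

\emph{Substitution.} The clause for an operation at $\rho$ will depend only on $\Phi$ and on
the data $\sem{X_i}\theta$, including their denotations $X_i[\theta]$. Here the $X_i$ are the
arguments of the operation, and $\theta$ is built from $\rho$ by restriction, locking, pairing
and $(-)^+$. By Definition~\ref{def:model}(2) and Lemma~\ref{lem:pair},
\begin{align*}
  \sem\delta(\rho\circ r)&=(\sem\delta\rho)\circ r,&
  \sem{\delta.\mu}(\rho.\mu)&=(\sem\delta\rho).\mu,\\
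  \sem{\delta^+}(\rho,a)&=(\sem\delta\rho,a),&
  \sem{\delta^+}\rho^+&=(\sem\delta\rho)^+.
\end{align*}
So evaluating the substituted arguments at environments built from $\rho$ yields the same data
as evaluating the original arguments at the corresponding environments built from
$\sem\delta\rho$. Therefore every such clause commutes with substitution.

For each connective it remains to give the clauses, to check their types and denotations, and
to verify the $\beta$ and $\eta$ laws.

\subsection{The connectives}

Throughout, $\rho:\Phi\env\Delta$ is valid.

\begin{lem}
\label{lem:pi}
The model supports dependent products.
\end{lem}
\begin{proof}
The code is $\Pi_\mu(\qt A(\rho.\mu),\qt B\rho^+)$. An element of $E(\rho)$ is a pair $(F,f)$.
Here $F$ is a term of $\Pi_\mu(A,B)[\rho]$, and $f$ assigns to each $r:\Phi'\to\Phi$ and
$a\in\sem A((\rho\circ r).\mu)$ an element $f(r,a)\in\sem B(\rho\circ r,a)$, subject to
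\[
  \den{f(r,a)}=F[r]\cdot\den a,\qquad f(r,a)[s]=f(r\circ s,a[s.\mu]).
\]
Restriction is $(F,f)[r]=(F[r],(s,a)\mapsto f(r\circ s,a))$. Put
\[
  \reflect e=\bigl(\den e,\ (r,a)\mapsto\reflect(e[r]\cdot\reify a)\bigr),\qquad
  \reify(F,f)=\lambda\,\reify f(\p,\reflect\var),
\]
noting that $f(\p,\reflect\var)\in\sem B\rho^+$. The pair $\reflect e$ satisfies the two
conditions because $\reflect$ and $\reify$ at $A$ and $B$ are natural and preserve
denotations, and $(\reflect e)[r]=\reflect(e[r])$ by definition. By the $\eta$ law,
$\den{\reify(F,f)}=\lambda(F[\p]\cdot\q)=F$. In particular
$\den{\reify\reflect e}=\den e$. Reification is natural because
\[
  (\reify(F,f))[r]=\lambda\,\reify\bigl(f(\p,\reflect\var)[r^+]\bigr)
  =\lambda\,\reify f(r\circ\p,\reflect\var)=\reify((F,f)[r]).
\]
The term formers are interpreted by
\begin{align*}
  \sem{\lambda M}\rho&=\bigl(\lambda(M[\rho^+]),\ (r,a)\mapsto\sem M(\rho\circ r,a)\bigr),\\
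  \sem{G\cdot N}\rho&=f(\id,\sem N(\rho.\mu)),\qquad\text{where }(F,f)=\sem G\rho.
\end{align*}
The first pair lies in $E(\rho)$ by the $\beta$ law of the syntax and naturality of $\sem M$.
It denotes $(\lambda M)[\rho]$, and it is natural by the definition of restriction. The second
element lies in $\sem B(\rho,\sem N(\rho.\mu))=\sem{B[\id,N]}\rho$. Its denotation and
naturality are the two conditions on $f$.

The $\beta$ law reads $\sem M(\rho,\sem N(\rho.\mu))=\sem{M[\id,N]}\rho$, which is
Lemma~\ref{lem:pair}. For the $\eta$ law, $\sem{G[\p]}(\rho\circ r,a)=(F,f)[r]$, so
$\sem{G[\p]\cdot\q}(\rho\circ r,a)=f(r,a)$. The first components agree by the $\eta$ law of
the syntax.
\end{proof}

Modal types, booleans and identity types share a pattern. For each such type $T$ we give a
set $D(\rho)$ of \emph{constructor forms}, with its restriction maps and reification, and put
\[
  E(\rho)=\Ne(\Phi,T[\rho])\sqcup D(\rho),\qquad \reflect e=e,\qquad \reify e=\up e.
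\]

\begin{lem}
\label{lem:mod}
The model supports modal types.
\end{lem}
\begin{proof}
The code is $\Mod{\mu}{\qt A(\rho.\mu)}$. Put
$D(\rho)=\{\mkmod a\mid a\in\sem A(\rho.\mu)\}$, with
\[
  (\mkmod a)[r]=\mkmod(a[r.\mu]),\qquad
  \reify\mkmod a=\mkmod_\mu\reify a,\qquad
  \sem{\mkmod_\mu N}\rho=\mkmod\sem N(\rho.\mu).
\]
For the eliminator, let $n=\sem N(\rho.\nu)$. We need an element of
$\sem{C[\id,N]}\rho=\sem C(\rho,n)$, and take
\[
  \sem{\letmod_{\nu,\mu}(C;M;N)}\rho=
  \begin{cases}
    \sem M(\rho,a)&\text{if }n=\mkmod a,\\
    \reflect\,\letmod_{\nu,\mu}(\qt C\rho^+;\qt M\rho^+;e)&\text{if $n$ is a neutral $e$.}
  \end{cases}
\]
In the first case $a\in\sem A(\rho.\nu.\mu)=\sem A(\rho.\nu\mu)$, so $(\rho,a)$ is valid for
$\Delta.(\nu\mu\mid A)$. By Lemma~\ref{lem:pair}, $\sem M(\rho,a)$ lies in
$\sem{C[\p,\mkmod_\mu\q]}(\rho,a)=\sem C(\rho,\mkmod a)$. It denotes $M[\den\rho,\den a]$.
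Since $N[\rho.\nu]=\den n=\mkmod_\mu\den a$, this is $\letmod_{\nu,\mu}(C;M;N)[\rho]$ by the
$\beta$ law of the syntax.

In the second case $\den e=N[\rho.\nu]$, so the displayed neutral denotes
$\letmod_{\nu,\mu}(C;M;N)[\rho]$. Its type is $\den{\sem C(\rho,n)}$, so we may apply the map
$\reflect$ of $\sem C(\rho,n)$.

The $\beta$ law reads $\sem M(\rho,\sem{N'}(\rho.\nu\mu))=\sem{M[\id,N']}\rho$, which is
Lemma~\ref{lem:pair}.
\end{proof}

\begin{lem}
The model supports dependent sums.
\end{lem}
\begin{proof}
The code is $\Sigma(\qt A\rho,\qt B\rho^+)$, and
$E(\rho)=\{(a,b)\mid a\in\sem A\rho,\ b\in\sem B(\rho,a)\}$ with componentwise restriction.
Put
\[
  \reflect e=(\reflect\fst e,\reflect\snd e),\qquad
  \reify(a,b)=\pair(\reify a,\reify b).
\]
The second component of $\reflect e$ is well typed because
$\den{\reflect\fst e}=\fst\den e$, and $\den{\reify\reflect e}=\den e$ by the $\eta$ law of the
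syntax. We interpret $\pair$, $\fst$ and $\snd$ by set-theoretic pairing and projections. These
satisfy $\beta$ and $\eta$. They have the right denotations because
$\den{(a,b)}=\pair(\den a,\den b)$.
\end{proof}

\begin{lem}
The model supports booleans.
\end{lem}
\begin{proof}
The code is $\Bool$ and $D(\rho)=\{\true,\false\}$. These two elements interpret the
constructors and reify to the normal forms of the same names. With $n=\sem N\rho$, put
\[
  \sem{\If(C;M_t,M_f;N)}\rho=
  \begin{cases}
    \sem{M_t}\rho&\text{if }n=\true,\\
    \sem{M_f}\rho&\text{if }n=\false,\\
    \reflect\,\If(\qt C\rho^+;\qt{M_t}\rho,\qt{M_f}\rho;e)&\text{if $n$ is a neutral $e$.}
  \end{cases}
\]
Each case lies in $\sem C(\rho,n)$. Each has the right denotation because $N[\rho]=\den n$,
using the $\beta$ laws of the syntax in the first two. The $\beta$ laws of the model hold by
definition.
\end{proof}

\begin{lem}
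\label{lem:id}
The model supports identity types.
\end{lem}
\begin{proof}
The code is $\Id(\qt A\rho,\qt{N_0}\rho,\qt{N_1}\rho)$. Put
\[
  D(\rho)=\{\refl a\mid\sem{N_0}\rho=a=\sem{N_1}\rho\},\qquad
  \reify\refl a=\refl\reify a,\qquad \sem{\refl N}\rho=\refl\sem N\rho,
\]
with restriction acting on $a$. With $n=\sem P\rho$, we need an element of
$\sem C(\rho,\sem{N_0}\rho,\sem{N_1}\rho,n)$, and take
\[
  \sem{\J(C;M;P)}\rho=
  \begin{cases}
    \sem M(\rho,a)&\text{if }n=\refl a,\\
    \reflect\,\J(\qt C\rho^{+++};\qt M\rho^+;e)&\text{if $n$ is a neutral $e$.}
  \end{cases}
\]
In the first case the required semantic type is
$\sem C(\rho,a,a,\refl a)=\sem{C[\id,\q,\refl\q]}(\rho,a)$, which contains $\sem M(\rho,a)$.
The denotation is right by the $\beta$ law of the syntax, since $P[\rho]=\refl\den a$. In the
second case $\den e=P[\rho]$, so the neutral denotes $\J(C;M;P)[\rho]$. The $\beta$ law of the
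model is again Lemma~\ref{lem:pair}.
\end{proof}

\begin{lem}
\label{lem:uni}
The model supports the universe.
\end{lem}
\begin{proof}
The code is $\Uni$. Let $E(\rho)$ be the set of small semantic types $\cA$ at $\Phi$ whose
code has the form $\El u$, with restriction $\cA[r]$. This set lies in $\cU_1$. Put
$\reify\cA=u$. For a neutral $e$ of type $\Uni$, let $\reflect e$ be the semantic type with
code $\El(\up e)$ whose set at $r:\Phi'\to\Phi$ is $\Ne(\Phi',\El\den{e[r]})$. Its reflection
is the identity and its reification is $\up_{e[r]}$. Then $(\reflect e)[r]=\reflect(e[r])$,
$\reify(\cA[r])=u[r]$ and $\reify\reflect e=\up e$, as required. We put
\[
  \sem{\El M}\rho=\sem M\rho.
\]
Its code is $\El(\qt M\rho)$, which denotes $(\El M)[\rho]$.

Now consider a code $\widehat K(\vec M)$, and let $\mathcal K=\sem{K(\El\vec M)}\rho$. This
semantic type is small, because each of the five constructions above yields sets in $\cU_0$
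when its arguments do. Let $\vec u$ consist of the normal forms $\qt{M_i}\theta_i$, where
$\theta_i$ is $\rho$, $\rho.\mu$ or $\rho^+$ according to the context of $M_i$. Define
$\sem{\widehat K(\vec M)}\rho$ to be the semantic type with the same presheaf as $\mathcal K$,
with code $\El\widehat K(\vec u)$, and with
\[
  \reflect e=\reflect_{\mathcal K}(\dec e),\qquad \reify a=\enc(\reify_{\mathcal K}a).
\]
We have $\den{\reify\reflect e}=\enc\dec\den e=\den e$. All these data are natural in $\rho$,
and as an element of $\sem\Uni\rho$ the result denotes $\widehat K(\vec M)[\rho]$.

Interpret $\dec$ and $\enc$ by the identity on elements, so that they are mutually inverse. An
element that denotes $N$ in $\mathcal K$ denotes $\enc N$ in $\sem{\widehat K(\vec M)}\rho$.
Since $\dec\enc N=N$, both operations have the right denotations.
\end{proof}

Lemmas~\ref{lem:locks}--\ref{lem:uni} supply a displayed model, so
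Theorem~\ref{thm:induction} applies.

\begin{thm}
\label{thm:model}
Every context, substitution, type and term of \MTT{} has an interpretation in the sense of
Definition~\ref{def:model}, computed by the clauses of this section.
\end{thm}

\section{The normalization algorithm}
\label{sec:nf}

\subsection{The normalization function}

It remains to find an environment in which to evaluate.

\begin{lem}
\label{lem:iota}
There are valid environments $\iota_\Gamma:\Gamma\env\Gamma$ such that
\[
  \den{\iota_\Gamma}=\id,\qquad \iota_{\Gamma.\mu}=\iota_\Gamma.\mu,\qquad
  \iota_{\Gamma.(\mu\mid A)}=\iota_\Gamma^+.
\]
Moreover, $\sem{\den x}\iota_\Gamma=\reflect x$ for every $x\in\Var(\Gamma)$.
\end{lem}
\begin{proof}
Let $\iota_\diamond$ be the unique environment over $\id$, and read the last two equations as
a definition by recursion on contexts. It respects the context equations by
Lemma~\ref{lem:env}.

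We show by induction on $\Gamma$ that $\sem{\den x}(\iota_\Gamma.\xi)=\reflect x$ for all $\xi$
and all $x\in\Var(\Gamma.\xi)$. The case of $\diamond$ is vacuous, and the case of $\Gamma.\mu$
is the induction hypothesis at $\mu\xi$. For $\Gamma.(\mu\mid A)$, writing
$\iota=\iota_\Gamma$,
\begin{align*}
  \sem{\den{\wk x}}(\iota^+.\xi)
    &=\sem{\den x}((\p\circ\iota^+).\xi)=\sem{\den x}(\iota.\xi\circ\p.\xi)
     =(\reflect x)[\p.\xi]=\reflect\wk x,\\
  \sem{\den{\var^\beta}}(\iota^+.\xi)
    &=\sem\q(\key^\beta\circ\iota^+.\xi)=\sem\q(\iota^+.\mu\circ\key^\beta)
     =(\reflect\var)[\key^\beta]=\reflect\var^\beta.\qedhere
\end{align*}
\end{proof}

For a type or term $X$ in $\Gamma$, define $\nf X=\qt X\iota_\Gamma$.

\begin{thm}[Normalization]
\label{thm:nf}
For every mode theory, $\nf$ sends types in $\Gamma$ to $\NfTy(\Gamma)$ and terms of type $A$
to $\Nf(\Gamma,A)$. It is sound: $\den{\nf X}=X$. It is complete: if $X$ and $Y$ are
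definitionally equal, then $\nf X=\nf Y$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:model}, $\nf X$ denotes $X[\iota_\Gamma]=X$. Completeness holds because
$\sem-$ is defined on syntax modulo definitional equality.
\end{proof}

The construction is constructive, and its clauses form a normalization-by-evaluation
algorithm. This algorithm composes cells of $\Mode$ but never tests them for equality.

\begin{thm}[Uniqueness of normal forms]
\label{thm:tight}
We have $\nf\den\tau=\tau$ and $\nf\den u=u$ for all normal types and normal forms. Hence
$\nf$ and $\den-$ are mutually inverse bijections.
\end{thm}
\begin{proof}
We prove both equations by mutual structural induction, together with
$\sem{\den e}\iota=\reflect e$ for neutrals. By Lemma~\ref{lem:iota}, $\iota.\mu$ and
$\iota^+$ are the environments $\iota$ of the locked and extended contexts, so the induction
hypothesis applies under locks and binders. Parameters are reproduced unchanged because
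$\den\iota=\id$.

\emph{Neutrals.} Variables are handled by Lemma~\ref{lem:iota}. In every other case the
principal argument $e$ evaluates to $\reflect e$, by induction. For an application, the
definition of $\reflect$ at $\Pi_\mu$ then gives
\[
  \sem{\den e\cdot\den u}\iota=\reflect\bigl(e\cdot\reify\sem{\den u}(\iota.\mu)\bigr)
  =\reflect(e\cdot\nf\den u)=\reflect(e\cdot u).
\]
For $\fst e$, $\snd e$ and $\dec e$, the claim is the definition of $\reflect e$. For
$\letmod$, the neutral branch is taken, and it yields
$\reflect\,\letmod(\nf\den\tau;\nf\den u;e)=\reflect\,\letmod(\tau;u;e)$. The same calculation
applies to $\If$ and $\J$.

\emph{Embedded neutrals.} We have $\nf\den{\up e}=\reify\reflect e=\up e$ at each of the four
kinds of type where $\up$ is allowed. For $\up_{e'}e$, the induction hypothesis for $e'$ gives
$\sem{\El\den{e'}}\iota=\reflect e'$, and in this semantic type
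$\reify\reflect e=\up_{e'}e$.

\emph{Other normal forms and normal types.} By inspection of the clauses, $\nf$ commutes with
each of the remaining constructors. For instance,
\begin{gather*}
  \nf(\lambda M)=\lambda\,\reify\sem M\iota^+=\lambda\nf M,\qquad
  \nf(\mkmod_\mu N)=\mkmod_\mu\reify\sem N(\iota.\mu)=\mkmod_\mu\nf N,\\
  \nf(\enc N)=\enc(\reify_{\mathcal K}\sem N\iota)=\enc\nf N,\qquad
  \nf(\El M)=\code(\sem M\iota)=\El\nf M.
\end{gather*}
For $\pair$, $\true$, $\false$, $\refl$ and $\widehat K$ this is the definition of $\reify$,
and for the other type formers it is the definition of their codes. The induction hypothesis
finishes each case.
\end{proof}

\subsection{Corollaries of normalization}

\begin{cor}
\label{cor:inj}
The type formers $\Pi_\mu$, $\Mod{\mu}{-}$, $\Sigma$, $\Bool$, $\Id$, $\Uni$ and $\El$ are
injective and have disjoint images. The same holds for the codes $\widehat K$. In particular,
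$\Pi_\mu(A,B)=\Pi_{\mu'}(A',B')$ implies $\mu=\mu'$, $A=A'$ and $B=B'$.
\end{cor}
\begin{proof}
We have just seen that $\nf$ commutes with these formers. Constructors of normal forms are
injective and disjoint, and $\nf$ is injective.
\end{proof}

Call $\Mode$ \emph{decidable} if its modes, modalities and 2-cells are coded by decidable sets
of numbers, with computable operations and decidable equality.

\begin{cor}
\label{cor:dec}
If $\Mode$ is decidable, then so are conversion and type checking.
\end{cor}
\begin{proof}
The function $\nf$ is computable. To see this without appeal to a constructive metatheory,
enumerate derivations until one exhibits a normal form denoting the input. The search ends by
Theorem~\ref{thm:nf}, and its result is correct by Theorem~\ref{thm:tight}.

To compare normal forms we must deal with their parameters, and we do so as Altenkirch and
Kaposi do~\cite{AK17}. The \emph{skeleton} of a normal form is what remains after erasing the
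parameters. It is a finite tree labelled by constructors, modalities and variables
$\wk\cdots\wk\var^\alpha$, so equality of skeletons is decidable. We claim that, in a fixed
context, a normal type is determined by its skeleton, a neutral and its type are determined by
its skeleton, and a normal form is determined by its skeleton and its type.

We argue by induction on the skeleton. A variable is its own skeleton. For any other neutral,
the context of the principal argument is known, since $\letmod_{\nu,\mu}$ records $\nu$. So that
argument and its type are determined, and Corollary~\ref{cor:inj} recovers the parameters from
that type. For a normal form, Corollary~\ref{cor:inj} recovers the parameters from the given
type. Normal types and codes have no parameters besides the context. In every case the
remaining arguments, taken from left to right, now have known contexts and types, so the
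induction hypothesis determines them. This proves the claim. Conversion is therefore decided
by comparing the skeletons of $\nf X$ and $\nf Y$.

An expression of the generalized algebraic theory, with all arguments written out, is well
formed when its arguments are well formed and have the prescribed sorts. Sorts are indexed only
by contexts and types, so it remains to decide equality of contexts. Recursion on contexts
assigns to each $\Gamma$ a list $(\xi_0,\mu_1,A_1,\xi_1,\dots,\mu_k,A_k,\xi_k)$ with
\[
  \Gamma=\diamond.\xi_0.(\mu_1\mid A_1).\xi_1\cdots(\mu_k\mid A_k).\xi_k,
\]
where a lock acts by composition with the last entry. Two contexts are equal exactly when
their lists are, and lists can be compared from left to right.
\end{proof}

\begin{cor}
\label{cor:canon}
Every term of type $\Bool$ in a context $\diamond.\xi$ equals exactly one of $\true$ and
$\false$.
\end{cor}
\begin{proof}
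Contexts of the form $\diamond.\xi$ have no variables. The principal argument of a neutral in
such a context lies in another such context, so by induction they have no neutrals. By
Corollary~\ref{cor:inj}, the only normal forms of type $\Bool$ are then $\true$ and $\false$.
Now apply Theorem~\ref{thm:tight}.
\end{proof}

\section{Extending \MTT{} with crisp identity induction}
\label{sec:crisp}

Gratzer also proves normalization in the presence of an identity eliminator whose principal
argument lies under a lock~\cite[Section~7]{Gra26}. Its premises are a term
$P:\Id(A,N_0,N_1)$ in $\Gamma.\mu$, a type $C$ in
\[
  \Gamma.(\mu\mid A).(\mu\mid A[\p.\mu]).(\mu\mid\Id(A[(\p\circ\p).\mu],\q[\p.\mu],\q)),
\]
and a term $M:C[\id,\q,\refl\q]$ in $\Gamma.(\mu\mid A)$. It produces
$\J_\mu(C;M;P):C[\id,N_0,N_1,P]$, subject to $\J_\mu(C;M;\refl N)=M[\id,N]$.

We add a neutral $\J_\mu(\tau;u;e)$ with $e$ in $\Gamma.\mu$. With $n=\sem P(\rho.\mu)$, we put
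\[
  \sem{\J_\mu(C;M;P)}\rho=
  \begin{cases}
    \sem M(\rho,a)&\text{if }n=\refl a,\\
    \reflect\,\J_\mu(\qt C\rho^{+++};\qt M\rho^+;e)&\text{if $n$ is a neutral $e$.}
  \end{cases}
\]
In the first case $a=\sem{N_0}(\rho.\mu)=\sem{N_1}(\rho.\mu)$ lies in $\sem A(\rho.\mu)$, so
$(\rho,a)$ is valid. Lemma~\ref{lem:pair} holds for every modality, so the checks of
Lemma~\ref{lem:id} apply unchanged. In Section~\ref{sec:nf} the new neutral is treated exactly
like $\letmod$. All results of that section therefore hold for the extended theory.

\section{Related work}

The presheaf account of normalization by evaluation goes back to Altenkirch, Hofmann and
Streicher~\cite{AHS95} and to Fiore~\cite{Fio02}. Altenkirch and Kaposi~\cite{AK17} extended it
to dependent types by induction on quotiented syntax. Our semantic types, and our clauses for
the non-modal connectives, follow Coquand~\cite{Coq19}. Presenting a semantic type as a
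presheaf on a slice is the device of Hofmann and Streicher~\cite{HS97}.

\subsection*{Gluing for modal type theory}

The closest work is Gratzer's~\cite{Gra22,Gra26}, to which the theorems and the normal forms
are due. Our clauses for modal products, modal types, identity types and the weak universe are
external versions of his, and Theorem~\ref{thm:tight} uses the same induction.
Sections~\ref{sec:env}--\ref{sec:prereq} replace his Sections~3, 4 and~5.1. Realignment is not
needed because each value denotes a piece of syntax from the outset.

The canonicity proof of Gratzer et al.~\cite{GKNB21} is external, but it assumes the
additional equation $\diamond.\mu=\diamond$. Hu and Pientka~\cite{HP22} give an external
presheaf proof for a simply typed calculus with one modality. Gratzer, Sterling and
Birkedal~\cite{GSB19} and Hu, Jang and Pientka~\cite{HJP23} treat dependent types with one
modality by means of untyped domains. Bocquet, Kaposi and Sattler~\cite{BKS23} avoid
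realignment by a different method, for theories without locks.

\subsection*{Contexts that carry their locks}

In Shulman's co-dextrification~\cite{Shu23}, a context is a family of objects indexed by
modalities, a lock reindexes the family, and context extension takes a limit over all pairs
$(\nu,\alpha:\mu\Rightarrow\xi\nu)$. Definition~\ref{def:model}(1) and Lemma~\ref{lem:ext} are
a concrete form of this construction for presheaves on renamings, displayed over the syntax.
We use none of the theorems of that paper. Ceulemans, Nuyts and Devriese~\cite{CND24} give a
substitution algorithm for \MTT{}, and analyze it through the action of substitutions on
variables under arbitrary further locks. Definitions~\ref{def:ren} and~\ref{def:env} take such
an action as the primary data, which spares us a presentation of renamings by generators and
relations.

\section{Conclusions and future work}

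We have proved that \MTT{} has unique normal forms over every mode theory
(Theorems~\ref{thm:nf} and~\ref{thm:tight}), and obtained injectivity of type formers,
decidability of type checking and canonicity (Corollaries~\ref{cor:inj}--\ref{cor:canon}). All
reasoning about 2-cells takes place in the treatment of variables, environments and
substitutions, and the connectives are interpreted as in the absence of modalities.

The argument uses only inductive definitions, functions and the induction principle of the
syntax, which makes it a natural candidate for mechanization. We have not carried this out. It
would also be useful to relate our environments, which are infinite objects in general, to the
finite ones used in implementations~\cite{SGB23}.

\end{document}
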